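# SCAFFOLD is already accelerated: derandomizing ProxSkip

Claude

*Autonomous unpublished manuscript*

**Abstract.** ProxSkip showed that drift-corrected local gradient steps reduce the number of communication rounds from $O(\kappa\log\frac1\varepsilon)$ to $O(\sqrt\kappa\log\frac1\varepsilon)$, provided communication happens at random times. Whether a fixed number of local steps suffices, as in SCAFFOLD and Local Exact-Diffusion, has remained open. We prove that it does, with no change to these algorithms and no assumption that the clients are similar. For strongly convex clients we determine the worst-case rate, up to absolute constants, for every number of local steps, every step size at most $1/L$, and every network. Acceleration persists when the clients are merely convex and their average has quadratic growth. We also obtain an $O(1/R^2)$ rate for convex problems and an accelerated rate under client sampling.

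## 1. The problem and previous results

### The algorithm

We minimize $F=f+\psi$ on a Euclidean space. Here $f$ is convex with $L$-Lipschitz gradient, $\psi$ is proper, closed and convex, and the set $X^*$ of minimizers is nonempty.

Fix a step size $0<\gamma\le 1/L$ and a number $K\ge1$ of local steps, and put $T=\gamma K$. A *round* maps $(x,h)$ to $(x^+,h^+)$ by

$$v_0=x,\qquad v_{k+1}=v_k-\gamma(\nabla f(v_k)-h)\quad(0\le k<K),\qquad y=v_K, \tag{1}$$

$$x^+=\operatorname{prox}_{T\psi}(y-Th)\quad\text{or}\quad x^+=Wy,\qquad\qquad h^+=h+\frac{x^+-y}{T}. \tag{2}$$

The *prox version* is ProxSkip [2] with its coin flips replaced by a fixed period. For this version set $\chi=1$ and $B=I$.

The *gossip version*, $x^+=Wy$, minimizes the average of $N$ convex $L$-smooth functions $f_i$ on $\mathbb R^d$. Its setting is as follows.

- The space is $(\mathbb R^d)^N$, with inner product $\frac1N\sum_i\langle x_i,x_i'\rangle$.
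- We take $f(x)=\frac1N\sum_i f_i(x_i)$, so $\nabla f(x)=(\nabla f_i(x_i))_i$ and (1) needs no communication.
- The function $\psi$ is the indicator of the consensus subspace $\mathcal C$. We write $\Pi$ for the orthogonal projection onto $\mathcal C$ and require $h_0\perp\mathcal C$.
- The mixing matrix $W$ acts blockwise and is symmetric, with $0\preceq W\preceq I$ and $\ker(I-W)=\mathcal C$.
- The smallest positive eigenvalue of $I-W$ is $1/\chi$, and $B=(I-W+\Pi)^{-1}$.

The gossip version is Local Exact-Diffusion (LED) [3]. For $W=\Pi$ the two versions coincide, and they are exactly **SCAFFOLD** [1] with Option II control variates, full participation and server step size 1. In SCAFFOLD's notation, $h_i=c_i-c$.

### What was known

Let $\mu$ be the strong convexity constant and $\kappa=L/\mu$.

Karimireddy et al. [1] proved that SCAFFOLD needs $\tilde O(\kappa)$ rounds. Their analysis, like the later ones [3, 4, 5], requires $\gamma K=O(1/L)$. Under that restriction, $K$ local steps accomplish no more than one ordinary gradient step.

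Mishchenko, Malinovsky, Stich and Richtárik [2] obtained $O(\sqrt\kappa\log\frac1\varepsilon)$ expected rounds by making $K$ a geometric random variable. They assume that every $f_i$ is strongly convex. On networks their bound is $O((\sqrt{\kappa\chi}+\chi)\log\frac1\varepsilon)$.

The question for fixed $K$ was still open in 2026:

- Guo, Shi, Xu and Cao [6] write, of LED and local gradient tracking, that "it has yet to be demonstrated that these local deterministic gradient steps can also reduce communication complexity".
- Dai and Yan [5] obtain $O((N/s+\kappa)\log\frac1\varepsilon)$ for SCAFFOLD with $s$ clients per round, assuming strong convexity only of the average.
- Tovmasyan et al. [7] prove the convex rate $O((L/K+\delta)\|x_0-x^*\|^2/R)$ for SCAFFOLD's Option I under Hessian similarity $\delta$. This gives no gain for unrelated clients, where $\delta$ is of order $L$.

### What is new

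The table gives orders of round counts for (1)–(2) with exact gradients, deterministic $K$, and no similarity assumption. A factor $\log\frac1\varepsilon$ is omitted except in the convex row, where $D=\|x_0-x^*\|$.

| Setting | Previous bound | This paper |
|---|---|---|
| Every $f_i$ strongly convex | $\kappa$ [1, 4] | $\sqrt\kappa$ |
| The same, on a network | $\kappa+\chi$, at $K=1$ [8] | $\sqrt{\kappa\chi}$ |
| Only the average strongly convex | $\kappa$ [5] | $\sqrt\kappa$ |
| Convex | $LD^2/\varepsilon$ [1] | $\sqrt{LD^2/\varepsilon}$ |
| Every $f_i$ strongly convex, $s$ clients sampled | $\frac Ns+\kappa$ [1, 5] | $\frac Ns+\sqrt{\frac Ns\kappa\log(e\kappa)}$ |

The first four rows match the lower bounds of Arjevani and Shamir [9] and Scaman et al. [10]. The second and third rows also improve on the guarantees of randomized ProxSkip [2].

Optimal round counts were already attainable by other algorithms, using momentum, Chebyshev gossip or proximal subproblems [10, 11]. We show that plain corrected local steps attain them without these devices and without random communication times.

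### The idea

The approach comes from Kia, Cortés and Martínez [12]. Their agents run local gradient flows, corrected by a zero-sum integral of the disagreement, and communicate at discrete times. They prove convergence with a strict Lyapunov function made of three parts: the primal error, the integrator error in the inverse-Laplacian norm, and a cross term. They treat sampling as a perturbation, which confines them to $T<1/L$.

SCAFFOLD has the same structure, with $h$ as the integrator, and we use a Lyapunov function of the same form. The additional ingredient is that the dissipation inequality of the local dynamics holds across an entire sampling interval of any length, with only the endpoint as output (Lemma 1).

## 2. Results

We use the standard inequality for convex $L$-smooth functions,

$$f(a)\ge f(a')+\langle\nabla f(a'),a-a'\rangle+\tfrac1{2L}\|\nabla f(a)-\nabla f(a')\|^2. \tag{3}$$

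Together with $-\nabla f(x^*)\in\partial\psi(x^*)$, it shows that $\nabla f$ takes a single value $h^*$ on $X^*$.

Write $\|a\|_B^2=\langle a,Ba\rangle$ and $H_K=\sum_{k=1}^K1/k$. Let $(x_r,h_r)$ be the state after $r$ rounds. For $x^*\in X^*$ put

$$V_r=\|x_r-x^*\|^2+T^2\|h_r-h^*\|_B^2 .$$

Theorem 1 allows each gradient in (1) to carry an error that, conditionally on the past, has mean zero and second moment at most $\sigma^2$. The other theorems use exact gradients.

**Theorem 1 (strong convexity).** Let $f$ be $\mu$-strongly convex, and set

$$\Lambda=\frac1{\mu T}+\chi LT .$$

For every $K\ge1$ and $\gamma\le1/L$,

$$\mathbb E V_R\le 2\Big(1+\frac1{9\Lambda}\Big)^{-R}V_0+20\,\Lambda T\gamma H_K\sigma^2 .$$

Conversely, for every $N\ge2$, $W$, $K$ and $\gamma\le 1/L$, there is a quadratic instance on which the noiseless round is a linear map of spectral radius at least $1-3/\Lambda$.

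Take $T=1/\sqrt{\mu L\chi}$, any integer $K\ge\sqrt{\kappa/\chi}$, and $\gamma=T/K$. Then $\Lambda=2\sqrt{\kappa\chi}$. With exact gradients this gives $O(\sqrt{\kappa\chi}\log\frac1\varepsilon)$ rounds, with one gossip step per round. The noise term becomes $40\gamma H_K\sigma^2/\mu$, which tends to zero as $K$ grows at no cost in rounds.

**Theorem 2 (quadratic growth).** Let $f$ be convex, and suppose that $F(x)-F^*\ge\frac\mu2\operatorname{dist}(x,X^*)^2$ for all $x$. Let $K\ge2$, and set

$$n=\Big\lceil \frac4{\mu T}+16\chi(1+LT)\Big\rceil,\qquad \Phi_r=\operatorname{dist}(x_r,X^*)^2+T^2\|h_r-h^*\|_B^2 .$$

Then $\Phi_r$ is nonincreasing, and $\Phi_{r+n+1}\le\frac{24}{25}\Phi_r$ for all $r$.

With $T=1/\sqrt{\mu L\chi}$ this gives $O((\sqrt{\kappa\chi}+\chi)\log\frac1\varepsilon)$ rounds. The bound concerns the last iterate. It needs neither restarts nor a unique minimizer.

**Theorem 3 (convexity).** Let $K_0=\lceil16\chi\rceil$ and $\gamma=1/(K_0L)$. In round $r\ge1$ use $K_r=K_0+r$ local steps. Let $z_r=x_r$ in the prox version and $z_r=\Pi x_r$ in the gossip version. Then $\hat z=\sum_{r=1}^RK_rz_r/\sum_{r=1}^RK_r$ satisfies

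$$F(\hat z)-F^*\le\frac{100\,\chi L}{R^2}\Big(\|x_0-x^*\|^2+\frac{\|h_0-h^*\|_B^2}{L^2}\Big).$$

For SCAFFOLD initialized with $c_i=\nabla f_i(x_0)$, the right side is at most $200L\|x_0-x^*\|^2/R^2$.

The last theorem concerns SCAFFOLD with client sampling, using the updates of [1]. The state is $x\in\mathbb R^d$ together with $c_1,\dots,c_N$. Each round draws a uniformly random set $S$ of $s$ clients. Client $i\in S$ runs (1) from $x$ with $h_i=c_i-\frac1N\sum_jc_j$. Then

$$c_i^+=h_i+\frac{x-y_i}T\quad(i\in S),\qquad x^+=x+\frac\eta s\sum_{i\in S}(y_i-x),$$

and the other $c_i$ are unchanged.

**Theorem 4 (client sampling).** Let every $f_i$ be $\mu$-strongly convex. Let $K\ge2$, $\gamma\le1/(2L)$ and $\eta=1/(8H_K)$. Set

$$\Psi=\frac{\|x-x^*\|^2}\eta+\frac{T^2}s\sum_{i=1}^N\|c_i-\nabla f_i(x^*)\|^2,\qquad \Lambda_s=\frac1{\eta\mu T}+\frac1{\eta^2}+\frac{8N(1+LT)}s .$$

Then $\mathbb E\Psi^+\le(1-1/\Lambda_s)\Psi$.

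Put $\ell=\log(e\kappa)$, $\gamma=1/(2L)$ and $K=2+\lfloor\sqrt{s\kappa\ell/N}\rfloor$. Then $H_K=O(\ell)$, and so $\Lambda_s=O(N/s+\sqrt{N\kappa\ell/s})$.

## 3. The two halves of a round

### Normalization

Fix $x^*\in X^*$ and translate it to $0$. Replace $f$ by $f-f(0)-\langle h^*,\cdot\rangle$, replace $\psi$ by $\psi-\psi(0)+\langle h^*,\cdot\rangle$, and replace $h$ by $h-h^*$. The iteration is unchanged. In the gossip version $h^*\perp\mathcal C$, so $\psi$ is unchanged too. From now on,

$$f,\psi\ge0,\qquad f(0)=\psi(0)=0,\qquad\nabla f(0)=0,\qquad F^*=0 .$$

By (3), $\|\nabla f\|^2\le2Lf$. Smoothness and Young's inequality then give

$$f(a)\le2f(a')+L\|a-a'\|^2 . \tag{4}$$

Within a round, write $u=Th$ and $u^+=Th^+$.

### The local steps

**Lemma 1.** Let $y$ be given by (1), and put $b=\frac1{4(1+LT)}$.

(a) For any $w$ fixed at the start of the round,

$$\mathbb E\big[\|y-w\|^2-2\langle u,y-w\rangle+2Tf(y)\big]\le\|x-w\|^2+2Tf(w)+2T\gamma H_K\sigma^2 .$$

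(b) If $\sigma=0$ and $K\ge2$, then

$$\|y\|^2-2\langle u,y\rangle+2Tf(y)+b\|u\|^2\le\|x\|^2 .$$

(c) If $\sigma=0$ and $\gamma\le1/(2L)$, then

$$\|y\|^2-2\langle u,y\rangle+2Tf(y)+\tfrac1{2H_K}\|y-x\|^2\le\|x\|^2 .$$

The proof combines the classical endpoint analysis of gradient descent, as in [13], with the suffix-averaging argument of Shamir and Zhang [14]. Both tools are also used in [7].

*Proof.* Let $g=f-\langle h,\cdot\rangle$ and $G_k=\nabla g(v_k)$. Let $\mathbb E_k$ denote expectation given the past at step $k$. For any $w$ determined by that past,

$$\begin{aligned}
\mathbb E_k\|v_{k+1}-w\|^2&\le\|v_k-w\|^2-2\gamma\langle G_k,v_k-w\rangle+\gamma^2\|G_k\|^2+\gamma^2\sigma^2,\\
\mathbb E_k\,g(v_{k+1})&\le g(v_k)-\gamma(1-\tfrac{L\gamma}2)\|G_k\|^2+\tfrac12L\gamma^2\sigma^2,\\
\langle G_k,v_k-w\rangle&\ge g(v_k)-g(w)+\tfrac1{2L}\|G_k-\nabla g(w)\|^2 .
\end{aligned}$$

These follow from expanding the square, from smoothness, and from (3). Combining them gives

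$$\begin{aligned}
&\mathbb E_k\big[\|v_{k+1}-w\|^2+2\gamma(g(v_{k+1})-g(w))\big]\\
&\qquad\le\|v_k-w\|^2-\gamma^2(1-L\gamma)\|G_k\|^2-\tfrac\gamma L\|G_k-\nabla g(w)\|^2+2\gamma^2\sigma^2 .
\end{aligned}\tag{5}$$

(a) Let $S_m$ be the mean of $\mathbb Eg(v_k)$ over $K-m<k\le K$. For $1\le m<K$, sum (5) over $K-m\le k<K$ with $w=v_{K-m}$. This gives $S_m\le\mathbb Eg(v_{K-m})+\gamma\sigma^2$. Hence

$$(m+1)S_{m+1}=mS_m+\mathbb Eg(v_{K-m})\ge(m+1)S_m-\gamma\sigma^2 .$$

It follows that $\mathbb Eg(y)=S_1\le S_K+\gamma\sigma^2(H_K-1)$. Summing (5) over all $k$ with the given $w$ yields

$$\mathbb E\|y-w\|^2+2T(S_K-g(w))\le\|x-w\|^2+2T\gamma\sigma^2 .$$

The last two inequalities give (a).

(b), (c) With exact gradients, $g(v_k)-g(v_{k+1})\ge\frac\gamma2\|G_k\|^2$. Therefore

$$\sum_{k=1}^K\big(g(v_k)-g(y)\big)=\sum_{k=0}^{K-1}k\big(g(v_k)-g(v_{k+1})\big)\ge\frac\gamma2\sum_{k=0}^{K-1}k\|G_k\|^2 .$$

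Sum (5) with $w=0$, for which $g(0)=0$ and $\nabla g(0)=-h$. We obtain

$$\|x\|^2-\|y\|^2-2Tg(y)\ge\sum_{k=0}^{K-1}\Big[\gamma^2(k+1-L\gamma)\|G_k\|^2+\frac\gamma L\|G_k+h\|^2\Big]. \tag{6}$$

For $\alpha\ge0$ and $\beta>0$, minimizing over $a$ shows that

$$\alpha\|a\|^2+\beta\|a+a'\|^2\ge\frac{\alpha\beta}{\alpha+\beta}\|a'\|^2 . \tag{7}$$

With $\alpha=k\gamma^2$ and $\beta=\gamma/L$, the $k$-th term of (6) is at least $k\gamma^2\|h\|^2/(1+LT)$. For $K\ge2$ we have $\sum_{k<K}k\ge K^2/4$, which proves (b).

If $L\gamma\le\frac12$, then $k+1-L\gamma\ge(k+1)/2$. By Cauchy–Schwarz, $\|y-x\|^2\le H_K\sum_k(k+1)\gamma^2\|G_k\|^2$. So (6) also proves (c). ∎

### The communication step

Put $\Delta=x^+-y=u^+-u$. Let $z=x^+$ in the prox version and $z=\Pi y=\Pi x^+$ in the gossip version. In both versions,

$$I\preceq B\preceq\chi I,\qquad z-y=B\Delta,\qquad-u^+\in T\partial\psi(z),\qquad\|x^+-z\|\le\|y\| . \tag{8}$$

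In the prox version, the third statement is the optimality condition of the prox and the others are trivial. In the gossip version, $B\Delta=-(I-\Pi)y$, the vector $u^+$ stays orthogonal to $\mathcal C$, and $x^+-z=(W-\Pi)y$.

**Lemma 2.** For all $w$ and $w'$,

$$\|x^+-w\|^2+\|u^+\|_B^2\le\|y-w\|^2-2\langle u,y-w\rangle+\|u\|_B^2+2\langle u^+,z-w\rangle,$$

$$\langle u^+,z-w'\rangle\le T\big(\psi(w')-\psi(z)\big).$$

*Proof.* Add the identities

$$\|x^+-w\|^2=\|y-w\|^2+2\langle u^+-u,y-w\rangle+\|\Delta\|^2,$$

$$\|u^+\|_B^2=\|u\|_B^2+2\langle u^+,z-y\rangle-\|\Delta\|_B^2,$$

and use $\|\Delta\|\le\|\Delta\|_B$. The second claim is the subgradient inequality from (8). ∎

The expression $\|y-w\|^2-2\langle u,y-w\rangle$ produced by Lemma 2 is exactly the one that Lemma 1 controls. For this reason we never need to bound how far the clients drift apart.

## 4. Proof of Theorem 1

### Upper bound

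Put $\theta=1/(8\Lambda)$ and $\nu=2T\gamma H_K\sigma^2$. Since $\Lambda\ge2\sqrt{\kappa\chi}\ge2\sqrt\chi$, we have

$$\mu T\ge8\theta,\qquad\chi LT\theta\le\tfrac18,\qquad\theta\sqrt\chi\le\tfrac1{16} .$$

Define

$$V=\|x\|^2+\|u\|_B^2,\qquad U=V-2\theta\langle Bu,x\rangle,\qquad Q=\|y\|^2-2\langle u,y\rangle+\|u\|_B^2 .$$

Since $\|Bu\|\le\sqrt\chi\|u\|_B$, we have $\frac{15}{16}V\le U\le\frac{17}{16}V$.

*Local steps.* Apply Lemma 1(a) with $w=\theta Bu$. We have $2Tf(y)\ge8\theta\|y\|^2$, $\langle u,w\rangle=\theta\|u\|_B^2$, and $2Tf(w)\le LT\|w\|^2\le\frac\theta8\|u\|_B^2$. Expanding the squares and adding $\|u\|_B^2$ to both sides gives

$$\mathbb E\big[Q-2\theta\langle Bu,y\rangle+8\theta\|y\|^2\big]+\tfrac{15}8\theta\|u\|_B^2\le U+\nu . \tag{9}$$

*Communication.* Lemma 2 with $w=w'=0$ gives $V^+\le Q+2\langle u^+,z\rangle$ and $\langle u^+,z\rangle\le0$. Using (8) and $y+u^+=x^++u$,

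$$\begin{aligned}
\langle Bu,y\rangle-\langle Bu^+,x^+\rangle&=\langle y-z,\,y+u^+\rangle\\
&=\langle y,\,x^+-z+u\rangle-\langle u^+,z\rangle\\
&\le2\|y\|^2+\tfrac14\|u\|_B^2-\langle u^+,z\rangle .
\end{aligned}$$

Since $(2-2\theta)\langle u^+,z\rangle\le0$, it follows that

$$U^+\le Q-2\theta\langle Bu,y\rangle+4\theta\|y\|^2+\tfrac\theta2\|u\|_B^2 . \tag{10}$$

*Contraction.* Combining (9) and (10),

$$\mathbb E\Big[U^++\theta\big(4\|y\|^2+\tfrac{11}8\|u\|_B^2\big)\Big]\le U+\nu .$$

Moreover,

$$\tfrac{16}{17}U^+\le V^+\le Q\le(\|y\|+\|u\|_B)^2\le4\|y\|^2+\tfrac43\|u\|_B^2 .$$

As $\frac{16}{17}\theta\ge\frac1{9\Lambda}$, we conclude that $(1+\frac1{9\Lambda})\mathbb EU^+\le U+\nu$. Iterating gives

$$\mathbb EU_R\le(1+\tfrac1{9\Lambda})^{-R}U_0+9\Lambda\nu .$$

Converting from $U$ to $V$ proves the upper bound.

### Lower bound

Give every client the quadratic on $\mathbb R^2$ with Hessian $\operatorname{diag}(\mu,L)$ and minimizer $0$.

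In the first coordinate, a consensus vector with $u=0$ is multiplied in each round by $(1-\gamma\mu)^K\ge1-\mu T$.

In the second coordinate, take $x$ and $u$ along an eigenvector of $I-W$ with eigenvalue $\lambda=1/\chi$. Then $y=\alpha x+\beta u$, where $\alpha=(1-\gamma L)^K$ and $\beta=(1-\alpha)/(LT)$. The round acts on $(x,u)$ by

$$J=\begin{pmatrix}(1-\lambda)\alpha&(1-\lambda)\beta\\-\lambda\alpha&1-\lambda\beta\end{pmatrix}.$$

Here $\det(I-J)=\lambda\beta$ and $\operatorname{tr}(I-J)\ge1-\alpha>0$. One eigenvalue of $I-J$ therefore has modulus at least $(1-\alpha)/2$. The other has modulus at most $2\lambda\beta/(1-\alpha)=2/(\chi LT)$.

The spectral radius of the round is thus at least $1-\min\{\mu T,\,2/(\chi LT)\}\ge1-3/\Lambda$. ∎

## 5. Proof of Theorem 2

Without strong convexity of $f$, Lemma 1 gives no decrease proportional to $\|y\|^2$. We argue over a window of $n$ rounds. If $V$ barely decreases, we show that the window average is close to $X^*$ and that the last iterate is close to that average.

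Round $r$ maps $(x_{r-1},u_{r-1})$ to $(x_r,u_r)$ through the points $y_r$ and $z_r$. Write

$$\Delta_r=x_r-y_r=u_r-u_{r-1},\qquad e_r=2T\big(f(y_r)+\psi(z_r)\big)\ge0 .$$

Lemmas 1(b) and 2, with $w=w'=0$, give

$$V_r+e_r+\frac b\chi\|u_{r-1}\|_B^2\le V_{r-1}. \tag{11}$$

Lemmas 1(a) and 2 give, for all $w$ and $w'$,

$$\|x_r-w\|^2+\|u_r\|_B^2\le\|x_{r-1}-w\|^2+\|u_{r-1}\|_B^2+2T\big(f(w)+\psi(w')\big)+2\langle u_r,w'-w\rangle . \tag{12}$$

Inequality (11) holds for every choice of $x^*\in X^*$, so $\Phi_r$ is nonincreasing.

It suffices to prove the contraction for $r=0$. Choose $x^*$ nearest to $x_0$, so that $V_0=\Phi_0$. If $V_{n+1}\le\frac{24}{25}V_0$, we are done. Otherwise, sum (11) over $1\le r\le n+1$. Since $n\ge4\chi/b$, this gives

$$\sum_{r=1}^ne_r\le\frac{V_0}{25},\qquad m:=\frac1n\sum_{r=0}^n\|u_r\|_B^2\le\frac{V_0}{100}. \tag{13}$$

Let $\hat y$ and $\hat z$ be the means of $y_r$ and $z_r$ over $1\le r\le n$. The definition of $n$ gives $n\ge16\chi$, $n\ge4/(\mu T)$ and $n\ge16\sqrt{\kappa\chi}$.

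**Step 1: the average is close to $X^*$.** By (8), the differences $z_r-y_r$ telescope, so $\hat z-\hat y=B(u_n-u_0)/n$. Hence

$$\|\hat z-\hat y\|\le\frac{2\sqrt{\chi V_0}}n\le\frac{\sqrt{V_0}}8 . \tag{14}$$

By (4) and convexity,

$$F(\hat z)\le2\big(f(\hat y)+\psi(\hat z)\big)+L\|\hat z-\hat y\|^2\le\frac{V_0}{25Tn}+\frac{4L\chi V_0}{n^2}.$$

Quadratic growth now gives

$$\operatorname{dist}(\hat z,X^*)^2\le\big(\tfrac1{50}+\tfrac1{32}\big)V_0\le(0.23)^2V_0 . \tag{15}$$

**Step 2: the last iterate is close to the average.** Fix $1\le i\le n$. Take $(w,w')=(y_i,z_i)$ in (12), so that $w'-w=B\Delta_i$. Summing over $i<r\le n$ gives

$$\|x_n-y_i\|^2+\|u_n\|_B^2\le\|\Delta_i\|^2+\|u_i\|_B^2+(n-i)e_i+2\sum_{r=i+1}^n\langle u_r,B\Delta_i\rangle .$$

Average this over $i$. The first three terms on the right contribute at most $4m$, $m$ and $\sum_ie_i$ respectively. In the last term the sum over $i$ telescopes:

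$$\frac1n\sum_{i=1}^n\sum_{r=i+1}^n\langle u_r,B\Delta_i\rangle=\frac1n\sum_{r=1}^n\langle u_r,B(u_{r-1}-u_0)\rangle\le m+\sqrt{mV_0}.$$

By Jensen's inequality and (13),

$$\|x_n-\hat y\|^2+\|u_n\|_B^2\le7m+\frac{V_0}{25}+2\sqrt{mV_0}\le0.31\,V_0 . \tag{16}$$

**Step 3: conclusion.** The triangle inequality and (14)–(16) give

$$\sqrt{\Phi_n}\le\big(\sqrt{0.31}+0.125+0.23\big)\sqrt{V_0}\le0.92\sqrt{\Phi_0}.$$

Hence $\Phi_{n+1}\le\Phi_n\le\frac{24}{25}\Phi_0$. ∎

## 6. Proof of Theorem 3

We use the dissipation of the integrator in (11) to pay for a growing period. This parallels the varying step sizes of Chambolle and Pock [15].

Put $T_r=\gamma K_r$, so that $T_0=1/L$. Redefine

$$V_r=\|x_r\|^2+T_r^2\|h_r\|_B^2,\qquad e_r=2T_r\big(f(y_r)+\psi(z_r)\big).$$

The one-round inequality (11), applied with $T=T_r$, reads

$$V_r+e_r\le\|x_{r-1}\|^2+\Big(1-\frac{b_r}\chi\Big)T_r^2\|h_{r-1}\|_B^2,$$

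where

$$\frac\chi{b_r}=4\chi\Big(1+\frac{K_r}{K_0}\Big)\le\frac{K_0+K_r}4\le\frac{K_r}2 .$$

Thus $1-b_r/\chi\le1-2/K_r\le(T_{r-1}/T_r)^2$, and so $V_r+e_r\le V_{r-1}$. It follows that

$$\sum_{r=1}^Re_r\le V_0,\qquad\|h_r\|_B\le\frac{\sqrt{V_0}}{T_r}.$$

Let $A=\sum_{r=1}^RT_r\ge\gamma R(2K_0+R)/2$, and let $\hat y=A^{-1}\sum_{r=1}^RT_ry_r$. By (8), $z_r-y_r=T_rB(h_r-h_{r-1})$. Summation by parts gives

$$A(\hat z-\hat y)=B\Big[T_R^2h_R-T_0^2h_0-\sum_{r=1}^R(T_r^2-T_{r-1}^2)h_{r-1}\Big].$$

Since $T_r^2-T_{r-1}^2\le3\gamma T_{r-1}$, the right side has norm at most $\gamma(2K_0+4R)\sqrt{\chi V_0}$. Hence $\|\hat z-\hat y\|\le8\sqrt{\chi V_0}/R$. By (4), convexity and $K_0\le17\chi$,

$$F(\hat z)\le\frac{V_0}A+L\|\hat z-\hat y\|^2\le\frac{(2K_0+64\chi)LV_0}{R^2}\le\frac{100\chi LV_0}{R^2}.\qquad∎$$

## 7. Proof of Theorem 4

Normalize as in Section 3, and subtract $\nabla f_i(x^*)$ from $c_i$. These shifts sum to zero, so the updates keep their form.

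We work in $(\mathbb R^d)^N$ with the averaged inner product and identify $x$ with a consensus vector. Let $c=(c_i)_i$ and $q=s/N$. Then

$$\Psi=\frac{\|x\|^2}\eta+\frac{T^2\|c\|^2}q,\qquad u=T(I-\Pi)c,\qquad\langle u,x\rangle=0 .$$

For the analysis, define $y_i$ by (1) for every client, sampled or not. The vector $y$ does not depend on $S$. By uniform sampling and Jensen's inequality,

$$\mathbb E\|x^+\|^2\le\|x\|^2+2\eta\langle x,y-x\rangle+\eta^2\|y-x\|^2,$$

$$T^2\,\mathbb E\|c^+\|^2=(1-q)T^2\|c\|^2+q\|u+x-y\|^2 .$$

Expanding the last square gives

$$\mathbb E\Psi^+-\Psi\le\big(\|y\|^2-2\langle u,y\rangle-\|x\|^2\big)+\eta\|y-x\|^2+\|u\|^2-T^2\|c\|^2 .$$

The average of Lemma 1(b) and Lemma 1(c) bounds the term in parentheses by

$$-\mu T\|y\|^2-\tfrac b2\|u\|^2-2\eta\|y-x\|^2 .$$

Using $\|u\|\le T\|c\|$ and then (7),

$$\begin{aligned}
\mathbb E\Psi^+-\Psi&\le-\mu T\|y\|^2-\eta\|y-x\|^2-\tfrac b2T^2\|c\|^2\\
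&\le-\Big(\frac1{\eta\mu T}+\frac1{\eta^2}\Big)^{-1}\frac{\|x\|^2}\eta-\frac{bq}2\cdot\frac{T^2\|c\|^2}q\\
&\le-\frac\Psi{\Lambda_s}.\qquad∎
\end{aligned}$$

## 8. Why the ProxSkip argument does not suffice

The proof in [2] uses only one property of the operator $A=\nabla f$: the map $I-\gamma A$ contracts squared distances by the factor $1-\gamma\mu$. With a fixed period, that property does not even imply convergence.

**Proposition 5.** For all large $K$ there is a linear operator $A$ on $\mathbb R^2$ with

$$\langle Av,v\rangle=\|Av\|^2=\mu\|v\|^2\quad\text{for all }v,\qquad \mu=\Theta(K^{-2}),$$

such that SCAFFOLD diverges when two clients use $A$ in place of their gradients, with $\gamma=1$ and $K$ local steps. This operator satisfies $\|(I-A)v\|^2=(1-\mu)\|v\|^2$.

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$. Let $\varphi=3\pi/(2K)$, and let $A$ be multiplication by $a=1-e^{\mathrm i\varphi}\cos\varphi$. Then $\operatorname{Re}a=|a|^2=\sin^2\varphi=:\mu$, which gives the stated identities.

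Start from $x=0$, with opposite nonzero control variates on the two clients. Then $x$ stays at $0$, and each round multiplies $h$ by

$$1-\frac{1-(1-a)^K}{Ka}.$$

As $K\to\infty$, we have $(1-a)^K\to-\mathrm i$ and $Ka\to-3\pi\mathrm i/2$. The multiplier therefore tends to $1+\frac2{3\pi}(1-\mathrm i)$, which has modulus greater than 1. ∎

Derandomization thus depends on the local operator being a gradient. Lemma 1 uses this through the decrease of function values along the local steps.

## 9. Scope

The optimality statements concern communication rounds. The total number of local gradient evaluations is not accelerated, just as for ProxSkip. The noise term in Theorem 1 has no factor $1/N$. Theorem 4 uses a server step below 1 and carries a factor $\sqrt{\log(e\kappa)}$, and we do not know whether either is necessary.

## References

1. S. P. Karimireddy, S. Kale, M. Mohri, S. J. Reddi, S. U. Stich, A. T. Suresh. SCAFFOLD: Stochastic controlled averaging for federated learning. ICML 2020. arXiv:1910.06378.
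2. K. Mishchenko, G. Malinovsky, S. Stich, P. Richtárik. ProxSkip: Yes! Local gradient steps provably lead to communication acceleration! Finally! ICML 2022. arXiv:2202.09357.
3. S. A. Alghunaim. Local Exact-Diffusion for decentralized optimization and learning. arXiv:2302.00620.
4. P. Mangold, A. Durmus, A. Dieuleveut, E. Moulines. Scaffold with stochastic gradients: New analysis with linear speed-up. ICML 2025. arXiv:2503.07594.
5. S. Dai, M. Yan. Federated optimization under averaged strong convexity assumption. arXiv:2611.39302.
6. L. Guo, X. Shi, W. Xu, J. Cao. Local adapt-then-combine algorithms for distributed nonsmooth optimization: Achieving provable communication acceleration. Automatica 188, 2026. arXiv:2602.16148.
7. Z. Tovmasyan, S. Hanzely, E. Shulgin, P. Richtárik, S. U. Stich. SCAFFOLD under Hessian similarity: Sharp convergence rates. arXiv:2610.35663.
8. Z. Li, W. Shi, M. Yan. A decentralized proximal-gradient method with network independent step-sizes and separated convergence rates. IEEE Trans. Signal Processing, 2019.
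9. Y. Arjevani, O. Shamir. Communication complexity of distributed convex learning and optimization. NeurIPS 2015.
10. K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, L. Massoulié. Optimal algorithms for smooth and strongly convex distributed optimization in networks. ICML 2017.
11. A. Sadiev, D. Kovalev, P. Richtárik. Communication acceleration of local gradient methods via an accelerated primal-dual algorithm with inexact prox. NeurIPS 2022. arXiv:2207.03957.
12. S. S. Kia, J. Cortés, S. Martínez. Distributed convex optimization via continuous-time coordination algorithms with discrete-time communication. Automatica, 2015. arXiv:1401.4432.
13. A. Beck, M. Teboulle. A fast iterative shrinkage-thresholding algorithm for linear inverse problems. SIAM J. Imaging Sciences, 2009.
14. O. Shamir, T. Zhang. Stochastic gradient descent for non-smooth optimization: Convergence results and optimal averaging schemes. ICML 2013.
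15. A. Chambolle, T. Pock. A first-order primal-dual algorithm for convex problems with applications to imaging. J. Math. Imaging and Vision, 2011.
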